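\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theor}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\pf}{\paragraph{Proof.}}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\Tf}{\mathbf{T}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\tf}{\mathbf{t}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
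\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\bf The quantum-classical correspondence\\ for supersymmetric spin chains\\ in arbitrary covariant representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsuboi, Zabrodin and Zotov showed that the eigenvalues of a $gl(N|M)$ spin chain with vector representations at the sites solve an inverse spectral problem for the Ruijsenaars-Schneider Lax matrix. We turn this necessary condition into a bijection and extend it to arbitrary covariant representations, inhomogeneities and diagonal twists. The classical system has one particle for each cell of the Young diagrams at the sites. The spectrum is the intersection of two subvarieties of its completed phase space, one determined by the twist and the other by the sites. The first is always given by explicit matrix equations. So is the second for non-resonant chains, which include all homogeneous ones, and for symmetric tensors with any inhomogeneities. In the remaining cases it is a limit of such varieties. For non-resonant chains the correspondence also describes the eigenvectors and the Jordan structure.
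\end{abstract}

\section{Introduction}

Integrable spin chains built on the superalgebra $gl(N|M)$ go back to Kulish and Sklyanin \cite{KS}. A chain of XXX type on $L$ sites is specified by a representation $V_{\Lambda_j}$ and an inhomogeneity $x_j$ at each site, and by a twist matrix $\g$. Its transfer matrix is
\begin{equation}\label{T}
\Tf(u)=\str_0\bigl(\mathbf R^{\Lambda_L}_{0L}(u-x_L)\cdots \mathbf R^{\Lambda_1}_{01}(u-x_1)\,\g\bigr),\qquad
\mathbf R^{\Lambda}(u)=1+\frac{\eta}{u}\sum_{a,b}(-1)^{\mathsf p(b)}\mathbf e_{ab}\otimes\pi_\Lambda(\mathbf e_{ba}).
\end{equation}
We take $\eta\ne0$ and $\g$ diagonal and invertible. The $V_{\Lambda_j}$ are covariant representations, labelled by Young diagrams $\Lambda_j$.

The quantum-classical (QC) correspondence relates the spectrum of such chains to the classical Ruijsenaars-Schneider (RS) model \cite{AKLTZ,GK,GZZ}. Its supersymmetric form is due to Tsuboi, Zabrodin and Zotov \cite{TZZ}. Suppose that all sites carry the vector representation and that $x_i\ne x_j,\,x_j\pm\eta$ for $i\neq j$. Write an eigenvalue of $\Tf(u)$ as $\str\g+\sum_j\eta H_j/(u-x_j)$. Their theorem says that the eigenvalues of the RS Lax matrix
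\begin{equation}\label{Lax}
Z_{ij}=\frac{\eta H_j}{x_i-x_j+\eta}
\end{equation}
are the entries of $\g$, taken with the multiplicities given by the weight of the state. (We use the transposed matrix, as in Section 5 of \cite{TZZ}.) The resulting equations for the $H_j$ have additional solutions. The classification of all solutions, and the case of coalescing $x_j$, were left open in \cite{TZZ}.

A trigonometric version of the necessary condition is given in \cite{BLZZ}. Chains of vector representations have also been solved by discrete Wronskians, for $gl(N)$ in \cite{MTV2} and for $gl(N|M)$ in \cite{CLV}, when the twist is trivial or has distinct eigenvalues. Polynomial representations of $gl(1|1)$ are treated in \cite{LM}. For higher representations, gauge theory suggests that the RS particles should form strings \cite{GK}. The Lax matrix (\ref{Lax}) is singular on such strings.

In this paper we give necessary and sufficient conditions for all covariant representations. Put $n=\sum_j|\Lambda_j|$. The classical side is the completed phase space of $n$ RS particles,
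\begin{equation}\label{C}
\cC=\bigl\{(X,Z)\in gl_n\times GL_n\;:\;\operatorname{rank}\bigl([X,Z]+\eta Z\bigr)=1\bigr\}/GL_n .
\end{equation}
For diagonal $X$ in general position, $Z$ has the form (\ref{Lax}). Every eigenvalue of the chain comes from a point of $\cC$ through
\[
T(u)=\str\g+\eta\tr\bigl((u-X)^{-1}Z\bigr).
\]
Two sets of conditions decide which points occur.

The first set depends only on the twist. Let $\gamma_1,\dots,\gamma_r$ be the distinct eigenvalues of $\g$, with eigenspaces $\C^{N_a|M_a}$. The states are classified by the centralizer $\bigoplus_a gl(N_a|M_a)$ of $\g$, hence by tuples of diagrams $\mu=(\mu^1,\dots,\mu^r)$ with $n$ cells in total. Let $\Pi_a$ be the projector onto the generalized eigenspace of $Z$ for $\gamma_a$. Define $\Omega_\mu\subset\cC$ by
\begin{equation}\label{Omega}
\det(u-Z)=\prod_a(u-\gamma_a)^{|\mu^a|},\qquad
\operatorname{Spec}\Bigl(\Pi_a\bigl(\gamma_a^{-1}Z-1\bigr)X\big|_{\operatorname{Im}\Pi_a}\Bigr)=\{\eta\, c(\alpha)\}_{\alpha\in\mu^a}.
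\end{equation}
Here $c(\alpha)$ is the content of the cell $\alpha$ (column minus row), and spectra are counted with multiplicity.

The second set depends only on the sites. Put
\[
Q(u)=\prod_{j=1}^L(u-x_j),\qquad \chi(u)=\prod_{j=1}^L\prod_{\alpha\in\Lambda_j}\bigl(u-x_j+\eta\, c(\alpha)\bigr).
\]
The conditions are
\begin{equation}\label{sites}
\det(u-X)=\chi(u),\qquad Q(X)Z\ \text{ is nilpotent}.
\end{equation}
Call the chain \emph{non-resonant} if any two of the sets
\begin{equation}\label{beta}
B_j=\{\Lambda_{j,k}-k-x_j/\eta\;:\;k\ge1\}
\end{equation}
are either disjoint or contained one in the other. Here $\Lambda_{j,k}$ is the length of the $k$th row of $\Lambda_j$. This holds if $x_i-x_j\notin\eta\mathbb Z$ for $i\ne j$. It holds for every homogeneous chain, where all $\Lambda_j$ and all $x_j$ coincide. For vector representations it means $x_i\ne x_j\pm\eta$.

Our main result, Theorem \ref{main}, has three parts.
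\begin{itemize}
\item For a non-resonant chain, the eigenstates of type $\mu$ correspond one-to-one to the solutions of (\ref{Omega}) and (\ref{sites}). Algebraic multiplicities are intersection multiplicities.
\item For every chain, the eigenvalues of type $\mu$ correspond one-to-one to the points of $\Omega_\mu\cap\cL$. The variety $\cL$ is a limit of varieties (\ref{sites}), and does not depend on the twist or on $N|M$.
\item If all $\Lambda_j$ are rows, of any lengths, then $\cL$ has an explicit description for all inhomogeneities.
\end{itemize}
Corollary \ref{system} classifies the solutions of the algebraic system of \cite{TZZ} and proves the conjecture made in Appendix C of that paper. For a resonant chain with general diagrams we do not obtain closed equations for $\cL$ itself. In that case we determine exactly which larger set (\ref{sites}) defines.

The proof does not use the Bethe ansatz. We identify the transfer matrices with the centre of a Cherednik algebra, as Mukhin, Tarasov and Varchenko did for the Gaudin model \cite{MTV1}. The varieties $\Omega_\mu$ are versions of Wilson's cells \cite{W}, and their smoothness is a theorem of Bellamy \cite{B}. The matrix $ZQ(X)$ comes from the cyclotomic Dunkl elements of \cite{BEF}. That there is one eigenvector per eigenvalue is an instance of the perfect integrability conjectured in \cite{Lu}.

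\paragraph{Organization of the paper.}
Section 2 defines the chain and its master T-operator. Section 3 expresses this operator through functions on $\cC$ and factorizes the quantum space. Section 4 computes the two factors. Section 5 contains the QC correspondence, and Section 6 lists open problems. Examples are collected in the Appendix.

\paragraph{The notation.}
We write $V=\C^{N|M}$, and $\Pf_{ij}$ for the graded permutations. In the symmetric group $S_n$, $s_{ij}$ are the transpositions and $s_k=s_{k,k+1}$. The subgroup $S_{n-1}$ is the stabilizer of $1$. Further, $J_k=\sum_{j<k}s_{jk}$, and $e$ is the symmetrizer. The irreducible representation of the symmetric group with diagram $\lambda$ is $S^\lambda$, and $f^\lambda=\dim S^\lambda$.

\section{The master T-operator for covariant representations}

\subsection{The quantum space}

We fuse all sites at once by means of Drinfeld's functor \cite{Dr}. Let $\DD$ be the degenerate affine Hecke algebra. It is generated by $S_n$ and commuting elements $\theta_1,\dots,\theta_n$, with
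\begin{equation}\label{dAHA}
s_k\theta_ks_k=\theta_{k+1}+\eta s_k,\qquad s_k\theta_l=\theta_ls_k\quad(l\ne k,k+1).
\end{equation}
The formula $\theta_k=a-\eta J_k$ makes $S^\lambda$ a module $S^\lambda(a)$ over the algebra of this kind for $S_{|\lambda|}$. Let $U=U(\Lambda,x)$ be the $\DD$-module induced from $S^{\Lambda_1}(x_1)\otimes\dots\otimes S^{\Lambda_L}(x_L)$.

We use three standard facts \cite[Chapters 3 and 5]{Kl}. The element $\prod_k(u-\theta_k)$ is central, and it acts on $U$ as $\chi(u)$. The composition factors of a finite-dimensional $\DD$-module are determined by the joint eigenvalues of the $\theta_k$ with their multiplicities; in particular, those of $U$ do not depend on the order of the sites. Finally, by the Mackey theorem $U$ has a $\theta_1$-stable filtration on whose layers $\theta_1$ acts as $x_1,\dots,x_L$. Hence
\begin{equation}\label{QU}
Q(\theta_1)\,U=0 .
\end{equation}

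By Schur-Weyl duality \cite{BeRe}, the quantum space of the chain is
\[
\cV=V^{\otimes n}\otimes_{S_n}U=V_{\Lambda_1}\otimes\dots\otimes V_{\Lambda_L}.
\]

\subsection{The higher T-operators}

For a diagram $\lambda$ put $\Pf^{0k}_\lambda=\sum_{a,b}(-1)^{\mathsf p(b)}\pi_\lambda(\mathbf e_{ab})\otimes\mathbf e^{(k)}_{ba}$. The fused transfer matrices are
\begin{equation}\label{Tlam}
\Tf_\lambda(u)=\str_{V_\lambda}\Bigl[\Bigl(1+\frac{\eta\Pf^{0n}_\lambda}{u-\theta_n}\Bigr)\cdots\Bigl(1+\frac{\eta\Pf^{01}_\lambda}{u-\theta_1}\Bigr)\pi_\lambda(\g)\Bigr].
\end{equation}
They act on $V^{\otimes n}\otimes U$ and descend to $\cV$; the proof of Theorem \ref{det} will show this again. The algebra generated by their coefficients is the \emph{Bethe algebra}.

For $\lambda=\Box$ we recover (\ref{T}). Indeed, consider one site with $m$ cells and put $v=u-x_j$. In the tensor product over $S_m$, the elements $J_k$ can be moved to $V^{\otimes m}$. The identity $\Pf_{0k}\sum_{l<k}\Pf_{0l}=J_k\Pf_{0k}$ then gives, by induction on $m$,
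\[
(v+\eta J_m+\eta\Pf_{0m})\cdots(v+\eta J_1+\eta\Pf_{01})=\prod_{k}(v+\eta J_k)\cdot\Bigl(1+\frac\eta v\sum_k\Pf_{0k}\Bigr).
\]
The last factor is $\mathbf R^{\Lambda_j}(v)$.

The master T-operator is $\Tf(u,\tf)=\sum_\lambda\Tf_\lambda(u)s_\lambda(\tf)$, where $s_\lambda(\tf)$ are the Schur polynomials. Put $\xi(\tf,z)=\sum_{k\ge1}t_kz^k$. The co-derivative formula of \cite{KV} and \cite[Section 2.4]{TZZ} holds for any commuting inhomogeneities, and gives
\begin{equation}\label{coder}
\Tf(u,\tf)=\Bigl(1+\frac{\eta D_1}{u-\theta_1}\Bigr)\cdots\Bigl(1+\frac{\eta D_n}{u-\theta_n}\Bigr)e^{\str\xi(\tf,\g)} .
\end{equation}
Here $D_k$ is the derivation which inserts a permutation with the $k$th space in front of one occurrence of $\g$. Thus, for $j,l\ne k$,
\begin{equation}\label{Drules}
D_k\g^{(j)}=\Pf_{kj}\g^{(j)},\qquad D_k\Pf_{jl}=0,\qquad D_k\str\g^m=m\,(\g^{(k)})^m .
\end{equation}

\section{From the master T-operator to the RS phase space}

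\subsection{The Cherednik algebra}

Let $\HH^{\rm rat}$ be the rational Cherednik algebra of $S_n$ at $t=0$. It is generated by $S_n$ and two commuting families $\zeta_i$ and $\partial_i$, permuted by $S_n$, with
\[
[\partial_i,\zeta_j]=\eta s_{ij}\quad(i\ne j),\qquad[\partial_i,\zeta_i]=-\eta\sum_{j\ne i}s_{ij}.
\]
Let $\HH$ be obtained by inverting the central element $\delta=\zeta_1\cdots\zeta_n$. This is the trigonometric Cherednik algebra \cite{Ob,Su1}. Put
\[
z_i=\zeta_i^{-1},\qquad\theta_k=\zeta_k\partial_k-\eta J_k,\qquad\Af=\C[z_1^{\pm1},\dots,z_n^{\pm1}]\rtimes S_n .
\]
The $\theta_k$ commute and satisfy (\ref{dAHA}), and $\HH=\C[z^{\pm1}]\otimes\DD=\Af\otimes\C[\theta]$ as vector spaces. The defining relations give
\begin{equation}\label{rel}
[z_j,\theta_k]=\eta z_js_{kj}\quad(j>k),\qquad \pi\theta_k=\theta_{k-1}\pi,
\end{equation}
where $\pi=s_{n-1}\cdots s_1z_1$ and $\theta_0=\theta_n$. So symmetric polynomials in the $\theta_k$ are central in $\HH$, as are those in the $z_k$.

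We need the following results of Etingof and Ginzburg \cite[Theorems 1.7, 1.23, 1.24, 3.1, 11.16]{EG}. The centre of $\HH^{\rm rat}$ is the coordinate ring of a smooth irreducible variety of dimension $2n$. Its points $p$ label the simple modules $E_p$, each of which is the regular representation of $S_n$. The pair $(\zeta_1,\partial_1)$ acting on $E_p^{S_{n-1}}\cong\C^n$ identifies this variety with the Calogero-Moser space. The algebra is Azumaya, it is generated by $e$ as a two-sided ideal, and multiplication by $e$ maps its centre isomorphically onto $e\HH^{\rm rat}e$.

Let $X$ and $Z$ be the operators $\theta_1$ and $z_1$ on $E_p^{S_{n-1}}$. On this space $1+\sum_{j\ne1}s_{1j}=ne$, so
\begin{equation}\label{rk}
[X,Z]+\eta Z=n\eta\,eZ .
\end{equation}
After inverting $\delta$, therefore, the centre $\cO$ of $\HH$ is $\C[\cC]$, and
\begin{equation}\label{Morita}
\cO\cong e\HH e,\qquad \HH=\HH e\otimes_\cO e\HH,\qquad \HH/\mathfrak m_p\HH=\End E_p .
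\end{equation}
The ring $\cO$ is finite over $\C[z^{\pm1}]^{S_n}\otimes\C[\theta]^{S_n}$.

\begin{lem}\label{central}
For any polynomial $\varphi$, the following identities hold in $\cO[u]$:
\[
\bigl(u-\theta_1+\eta\varphi(z_1)\bigr)\cdots\bigl(u-\theta_n+\eta\varphi(z_n)\bigr)=\det\bigl(u-X+\eta\varphi(Z)\bigr),\qquad\prod_k(u-z_k)=\det(u-Z).
\]
\end{lem}

\pf The polynomial $\prod_k(u-\theta_k)$ has central coefficients and is annihilated by $u=\theta_1$. So it equals $\det(u-X)$ wherever $X$ has simple spectrum. These points form a non-empty open subset of the irreducible variety $\cC$, so equality holds everywhere. The same argument applies to $Z$. Now apply the automorphism $\partial_i\mapsto\partial_i-\eta z_i\varphi(z_i)$, which fixes $\Af$ and sends $\theta_k$ to $\theta_k-\eta\varphi(z_k)$.
\epf

\subsection{The determinant formula}

Make $V^{\otimes n}$ a right $\Af$-module by the anti-homomorphism $\rho$ with $\rho(z_j)=\g^{(j)}$ and $\rho(s_{ij})=\Pf_{ij}$. Then
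\begin{equation}\label{VAH}
\cV=V^{\otimes n}\otimes_\Af\HH\otimes_\DD U,
\end{equation}
so $\cO$ acts on $\cV$. For vector sites in general position, a formula of the following type was derived from the mKP hierarchy in \cite[Section 3.3]{TZZ}.

\begin{theor}\label{det}
For any $\Lambda_j$, $x_j$ and $\g$, we have the operator identity on $\cV$
\begin{equation}\label{detf}
\Tf(u,\tf)=e^{\str\xi(\tf,\g)}\,\frac{\det\bigl(u-X+\eta\sum_{k\ge1}kt_kZ^k\bigr)}{\det(u-X)} .
\end{equation}
The Bethe algebra is the image of $\cO$ in $\End\cV$.
\end{theor}

\pf Put $\varphi(z)=\sum_kkt_kz^k$, and multiply (\ref{coder}) by $e^{-\str\xi(\tf,\g)}\prod_k(u-\theta_k)$. By (\ref{Drules}) the result is
\begin{equation}\label{prod}
\bigl(u-\theta_1+\eta\varphi(\g^{(1)})+\eta D_1\bigr)\cdots\bigl(u-\theta_n+\eta\varphi(\g^{(n)})+\eta D_n\bigr)\cdot1 .
\end{equation}
A central element written as $\sum a\,f(\theta)$, with $a\in\Af$, acts on (\ref{VAH}) by $\psi\otimes m\mapsto\sum\rho(a)\psi\otimes f(\theta)m$. We bring the product in Lemma \ref{central} to this form, starting from the right.

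Suppose the factors with numbers greater than $k$ have been written as $\sum a\,f(\theta)$, where each $a$ is a word in $z_j$ and $s_{jl}$ with $j,l>k$. The element $\theta_k$ commutes with these $s_{jl}$. By (\ref{rel}), $[a,\theta_k]$ is $\eta$ times the sum of the words obtained from $a$ by replacing one letter $z_j$ with $z_js_{kj}$. Since $\rho(z_js_{kj})=D_k\g^{(j)}$, we get $\rho([a,\theta_k])=\eta D_k\rho(a)$. So multiplication by the $k$th factor corresponds to applying the $k$th factor of (\ref{prod}). This proves (\ref{detf}), and shows that the Bethe algebra lies in the image of $\cO$.

For the converse, filter $\HH$ by the degree in $\theta$. Then $\operatorname{gr}\cO=\C[\theta,z^{\pm1}]^{S_n}$. The coefficients of the term linear in $t_k$ in the determinant have as symbols the coefficients of $\eta k\sum_iz_i^k\prod_{j\ne i}(u-\theta_j)$. Together with $\C[\theta]^{S_n}$ they generate all the sums $\sum_i\theta_i^az_i^k$ with $a,k\ge0$. By Weyl's theorem these sums generate $\C[\theta,z]^{S_n}$. Hence $\cO$ is generated by the coefficients of the determinant and by $\delta=(\det Z)^{-1}$. On the finite-dimensional space $\cV$, the operator $\delta$ is a polynomial in $\det Z$.
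\epf

\subsection{Factorization of the quantum space}

Divide $\{1,\dots,n\}$ into consecutive blocks of sizes $|\mu^1|,\dots,|\mu^r|$. Let $\sigma_\mu$ be the simple right $\Af$-module induced from $\bigotimes_aS^{\mu^a}$, on which $z_i=\gamma_a$ for $i$ in the $a$th block. Let $W_\mu$ be the tensor product of the covariant $gl(N_a|M_a)$-modules with diagrams $\mu^a$. By \cite{BeRe}, $V^{\otimes n}=\bigoplus_\mu W_\mu\otimes\sigma_\mu$, and $W_\mu\ne0$ exactly when
\begin{equation}\label{hook}
\mu^a_{N_a+1}\le M_a\qquad\text{for all }a .
\end{equation}
Now (\ref{Morita}) and (\ref{VAH}) give isomorphisms of $\cO$-modules
\begin{equation}\label{fact}
\cV=\bigoplus_\mu W_\mu\otimes\cV_\mu,\qquad\cV_\mu=\sigma_\mu\otimes_{S_n}U=\cF_\mu\otimes_\cO\cG,
\end{equation}
where
\[
\cF_\mu=\sigma_\mu\otimes_\Af\HH e,\qquad\cG=e\HH\otimes_\DD U .
\]
Both $\cF_\mu$ and $\cG$ are finitely generated over $\cO$. Their fibres at $p$ are $\sigma_\mu\otimes_\Af E_p$ and $\Hom_\DD(U,E_p)^*$, respectively.

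\section{The two classical varieties}

\subsection{The twist}

\begin{prop}\label{twist}
The variety $\Omega_\mu$ is isomorphic to $\C^n$, and $\cF_\mu\cong\C[\Omega_\mu]$. The level set $\det(u-Z)=\prod_a(u-\gamma_a)^{n_a}$ is the disjoint union of the $\Omega_\mu$ with $|\mu^a|=n_a$.
\end{prop}

\pf The anti-automorphism of $\HH^{\rm rat}$ which exchanges $\zeta_i$ with $\partial_i$ and inverts permutations turns $\sigma_\mu\otimes_\Af\HH$ into a Verma module. Since the Calogero-Moser space is smooth, Bellamy's theorem applies \cite[Theorem 1.2 and the paragraph after it]{B}. It says that the centre maps onto the endomorphism ring of this module, that this ring is a polynomial ring in $n$ variables, and that the module is free of rank $n!$ over it. The $e$-part is then projective of rank one, hence free. So $\cF_\mu$ is the coordinate ring of a closed subvariety isomorphic to $\C^n$. It remains to identify this subvariety, which lies in the level set by Lemma \ref{central}.

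Let $p$ be a point of the level set. Let $E_0\subset E_p$ be the generalized eigenspace on which $z_i$ has the eigenvalue $\gamma_a$ for $i$ in the $a$th block. Then $E_p$ is induced from $E_0$, so $\dim E_0=\prod_an_a!$. Write $i\nsim j$ if $i$ and $j$ lie in different blocks. Following \cite[Theorem 3.2]{BE}, put
\[
\partial_i'=\partial_i-\eta\sum_{j\nsim i}(\zeta_i-\zeta_j)^{-1}s_{ij}\qquad\text{on }E_0 .
\]
The commutators $[\partial'_i,\zeta_j]$ are those of the product of the rational Cherednik algebras of the groups $S_{n_a}$. In particular, $\partial_i'$ preserves $E_0$ and is the $E_0$-component of $\partial_i$. For $i\ne j$, the $E_0$-component of $\partial_i\partial_j$ is $\partial_i'\partial_j'$, with the additional term $\eta^2(\zeta_i-\zeta_j)^{-2}$ if $i\nsim j$. So the $\partial_i'$ commute, and $E_0$ is a module over this product. By dimension it is simple: $E_0=\bigotimes_aE_a$.

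The Calogero-Moser pair of $E_a$ is $(Z^{-1},\Pi_aZX)$ restricted to $\operatorname{Im}\Pi_a$. To see this, number the blocks so that $a=1$. Projection to $E_0$ identifies $\operatorname{Im}\Pi_1$ with the vectors of $E_0$ invariant under $S_{n_1-1}\times S_{n_2}\times\cdots$. It takes $\Pi_1\partial_1$ to $\partial'_1$.

Put $\nu_k=\zeta_k-\gamma_a^{-1}$ on $E_a$, and consider $\prod_k(u-\nu_k\partial_k'+\eta J_k)$. The identity of Lemma \ref{central} with $\varphi=0$ holds in $\HH^{\rm rat}$ by density, and a shift of all $\zeta_k$ is an automorphism of $\HH^{\rm rat}$. Hence this product acts on $E_a$ by the scalar
\[
\det\Bigl(u+\Pi_a(\gamma_a^{-1}Z-1)X\big|_{\operatorname{Im}\Pi_a}\Bigr).
\]
On $E_a/\sum_k\nu_kE_a$ it acts as $\prod_k(u+\eta J_k)$. If $\sigma_\mu\otimes_\Af E_p\ne0$, this quotient contains $S^{\mu^a}$, and (\ref{Omega}) follows.

Thus the support of $\cF_\mu$ lies in $\Omega_\mu$. Every $E_p$ has a simple quotient over $\Af$, so the supports cover the level set. The sets $\Omega_\mu$ are disjoint, because a diagram is determined by its contents. So the supports are the $\Omega_\mu$.
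\epf

\subsection{The sites}

Let $\cL(\Lambda,x)$ be the support of $\cG$. It is the set of $p$ with $\Hom_\DD(U,E_p)\ne0$. Since $\cG=e(\C[z^{\pm1}]\otimes U)$ is an exact functor of $U$, this set is the union of the analogous sets for the composition factors of $U$.

\begin{lem}\label{limit}
The set $\{(p,x):p\in\cL(\Lambda,x)\}$ is closed in $\cC\times\C^L$. Put $x_j(\varepsilon)=x_j+j\varepsilon$. Every point of $\cL(\Lambda,x)$ is a limit of points of $\cL(\Lambda,x(\varepsilon))$ as $\varepsilon\to0$, $\varepsilon\ne0$.
\end{lem}

\pf Treat the $x_j$ as variables. Then $\cG$ becomes a finitely generated $\cO[x]$-module, free over $\C[x]$. By Nakayama's lemma its support is the set in question. After restriction to the line $x(\varepsilon)$, multiplication by $\varepsilon$ is injective. So no component of the support lies over $\varepsilon=0$.
\epf

We use the cellular structure of the cyclotomic quotient $\DD/(Q(\theta_1))$ \cite[Section 6]{AMR}. Its cell modules are labelled by $L$-tuples $\Lambda'$ of diagrams, possibly empty, with $n$ cells in total. The $\theta_k$ have the same joint eigenvalues on a cell module as on $U(\Lambda',x)$, so the two have the same composition factors. Every simple module is the head of a cell module, and each cell module gives at most one. Write $\Lambda'\sim\Lambda$ if $(\Lambda',x)$ and $(\Lambda,x)$ have the same polynomial $\chi$.

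\begin{prop}\label{block}
For all $\Lambda$ and $x$, the set of solutions of (\ref{sites}) in $\cC$ is $\bigcup_{\Lambda'\sim\Lambda}\cL(\Lambda',x)$.
\end{prop}

\pf As in \cite{BEF}, put
\[
y_1=z_1Q(\theta_1),\qquad y_i=s_{1i}y_1s_{1i}.
\]
These elements are permuted by $S_n$, and $y_1$ acts on $E_p^{S_{n-1}}$ as $ZQ(X)$. By (\ref{dAHA}) and (\ref{rel}), $\theta_1z_2s_1=z_2s_1\theta_2$. Hence $y_1y_2=z_1z_2Q(\theta_1)Q(\theta_2)$. This commutes with $s_1$, so the $y_i$ commute.

Let $\BB^+=\C[\zeta]\,\DD$, which is a subalgebra of $\HH$. All the commutators $[\theta_1,\zeta_j]$ lie in $\zeta_1\BB^+$. So $\zeta_1\BB^+$ is stable under left multiplication by $\theta_1$ and by $\C[\zeta]$. It therefore contains $[Q(\theta_1),f]$ for every $f\in\C[\zeta]$, which gives
\begin{equation}\label{yf}
[y_i,f]\in\BB^+\qquad(f\in\C[\zeta]).
\end{equation}
Grade $\HH$ by $\deg\zeta_i=1$ and $\deg\DD=0$, so that $\deg y_i=-1$. By (\ref{QU}) and (\ref{yf}), the subspace
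\[
\Delta=\C[\zeta]\otimes U\subset\HH\otimes_\DD U
\]
is stable under the $y_i$. They act on it locally nilpotently.

If $p\in\cL(\Lambda,x)$, then $\HH\otimes_\DD U$ maps onto $E_p$. So does $\Delta$, because $\delta$ acts on $E_p$ by a non-zero scalar. Hence $ZQ(X)$ is nilpotent, and so is $Q(X)Z$. Lemma \ref{central} gives $\det(u-X)=\chi(u)$. The same applies to every $\Lambda'\sim\Lambda$.

Conversely, let $\det(u-X)=\chi(u)$, and let $v$ span $eE_p$. We only assume that
\begin{equation}\label{weak}
(ZQ(X))^mv=0\qquad\text{for some }m .
\end{equation}
By symmetry, $y_i^mv=0$ for all $i$. So the commuting operators $y_i$ have a non-zero joint kernel in $E_p$. This kernel consists of the vectors killed by $Q(\theta_1)w$ for all $w\in S_n$, that is, by $Q(\theta_1)\DD$. It is therefore a module over $\DD/(Q(\theta_1))$, with central character $\chi$. A simple submodule of it is a composition factor of some $U(\Lambda',x)$ with $\Lambda'\sim\Lambda$. Hence $p\in\cL(\Lambda',x)$.
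\epf

\subsection{Non-resonant chains}

\begin{lem}\label{simple}
For a non-resonant chain, $\Lambda'\sim\Lambda$ implies $\Lambda'=\Lambda$. Moreover, $U$ is simple, and it is the only simple $\DD/(Q(\theta_1))$-module with central character $\chi$.
\end{lem}

\pf Adding a cell of content $c$ to $\Lambda_j$ replaces the element $c-1-x_j/\eta$ of the set (\ref{beta}) by $c-x_j/\eta$. So $\chi$ and $x$ determine the union of the $B_j$, counted with multiplicities.

Let $B_j$ be a largest one among the sets lying in a given class modulo $\mathbb Z$. It contains all the others, so it also contains the set $B'_j$ attached to $\Lambda'_j$. The two sets agree far to the left, and have the same number of elements to the right of any such point. Hence $B'_j=B_j$. Removing this site and repeating gives $\Lambda'=\Lambda$.

There is thus a single cell module with central character $\chi$, and a single simple module. All composition factors of $U$ are isomorphic to it. Since $S^{\Lambda_1+\dots+\Lambda_L}$ occurs exactly once in $U$, there is only one factor.
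\epf

The first step of the next proof follows the treatment of Verma modules in \cite{B}.

\begin{prop}\label{nonres}
For a non-resonant chain, $\cL=\cL(\Lambda,x)$ is the set of solutions of (\ref{sites}). It is smooth and irreducible of dimension $n$, and $\cG\cong\C[\cL]$.
\end{prop}

\pf The first assertion follows from Proposition \ref{block} and Lemma \ref{simple}. Let $\BB\subset\HH$ be generated by $\BB^+$ and the $y_i$. Then $\Delta$ is a graded $\BB$-module, generated by its lowest component $U$. Since $U$ is simple, $\Delta$ has a unique maximal graded submodule. Denote the quotient by $\bar\Delta$.

\emph{Step 1. A non-zero graded subquotient of a finite sum of shifts of $\Delta$ is not killed by $e$.}
Let $Y$ be a graded simple subquotient. Its lowest component is killed by the $y_i$, hence by $Q(\theta_1)$, and has central character $\chi$. By Lemma \ref{simple} it contains $U$. The map $f\otimes m\mapsto fm$ from $\Delta$ to $Y$ is $\BB^+$-linear, and it commutes with the $y_i$ by (\ref{yf}). So $Y$ is a shift of $\bar\Delta$.

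Now $e\Delta\ne0$, since $\C[\zeta]$ contains every irreducible representation of $S_n$. A non-zero homogeneous vector of $e\Delta$ generates a submodule, and survives in a simple graded quotient of that submodule. Hence $e\bar\Delta\ne0$, and the claim follows.

\emph{Step 2. The module $\cG$ is cyclic.}
Choose a homogeneous $v_0\in e\Delta$ with non-zero image in $\bar\Delta$. Then $\Delta=\BB v_0$. Let $\cA$ be the image in $\End(\HH\otimes_\DD U)$ of the graded algebra $\{f\in\cO:fe\in e\BB e\}$. For such $f$ we have $f\Delta=\BB fv_0\subset\Delta$.

The map $\cA\to e\Delta$, $f\mapsto fv_0$, is onto because $e\BB e\subset\cO e$. It is injective because $v_0$ generates $\HH\otimes_\DD U$. Elements of $\cA$ of negative degree kill $U$, and those of degree zero act on $U$ by scalars. So $\cA=\C\oplus\cA_+$ is a connected graded algebra. It is finite and free over $\C[\zeta]^{S_n}$, hence noetherian of dimension $n$. Inverting $\delta$ gives $\cG=\cA[\delta^{-1}]v_0$. Therefore
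\[
\cG\cong\cO/\operatorname{Ann}\cG=\cA[\delta^{-1}].
\]

\emph{Step 3. The algebra $\cA$ is a polynomial ring.}
Let $F_\bullet$ be the minimal graded free resolution of $\C$ over $\cA$. Consider the complex of $\BB$-modules $F_\bullet\otimes_\cA\Delta$. Its $e$-part is $F_\bullet$ itself. By Step 1 it has no homology in positive homological degrees. So it is a graded free resolution over $\C[\zeta]$.

This resolution is minimal, because $\cA_+U\subset\Delta_{>0}=\sum_i\zeta_i\Delta$. By Hilbert's syzygy theorem its length is at most $n$. Hence $\C$ has finite projective dimension over $\cA$, and by Serre's theorem $\cA$ is a polynomial ring. Thus $\cL=\operatorname{Spec}\cA[\delta^{-1}]$ is the complement of a hypersurface in $\C^n$.
\epf

\subsection{Symmetric tensors with arbitrary inhomogeneities}

Suppose now that every $\Lambda_j$ is a row, of length $\ell_j$. Put
\[
\chi_k(u)=\prod_{j}\ \prod_{0\le c<\min(k,\ell_j)}(u-x_j+c\eta).
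\]
For a point of $\cC$, write $[X,Z]+\eta Z=vw$ with a column $v$ and a row $w$. By (\ref{rk}), $v$ spans $eE_p$. Define the $X$-stable subspaces
\[
K_0=0,\qquad K_k=\sum_{0\le i<k}\C[X]\,Z^iv .
\]

\begin{prop}\label{rows}
For a chain of rows with arbitrary inhomogeneities, $\cL(\Lambda,x)$ is defined by
\begin{equation}\label{krylov}
\det(u-X)=\chi(u),\qquad\det\bigl(u-X|_{K_k}\bigr)\ \text{ divides }\ \chi_k(u)\quad\text{for all }k\ge1 .
\end{equation}
\end{prop}

\pf We call $x$ generic if $x_i-x_j\notin\eta\mathbb Z$ for $i\neq j$.

\emph{Step 1. Each point $p$ determines a chain of rows.}
Since $ZX=(X+\eta)Z-vw$, the matrix $Zf(X)-f(X+\eta)Z$ has its image in $K_1$ for every polynomial $f$. So $ZK_k\subset K_{k+1}$. The union of the $K_k$ is $\C^n$, since otherwise $X$ would be conjugate to $X+\eta$ on the quotient.

The $\C[X]$-module $K_k/K_{k-1}$ is cyclic, generated by $Z^{k-1}v$. Let $q_k$ be its characteristic polynomial. Applying $Z$ to $q_k(X)Z^{k-1}v\in K_{k-1}$ shows that $q_{k+1}(u)$ divides $q_k(u+\eta)$. Hence there is a chain of non-empty rows $(\Lambda^p,x^p)$, unique up to order, whose polynomials $\chi_k$ are $q_1\cdots q_k$. Its number of sites is $L'=\dim K_1$.

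\emph{Step 2. The point $p$ lies in $\cL(\Lambda^p,x^p)$.}
Fix the flag $F_k=K_k$ of $p$. Let $\mathfrak p$ be the space of matrices with $AF_k\subset F_k$, and $\mathfrak p_1$ the space of those with $AF_k\subset F_{k+1}$. Consider the quadruples
\[
(X,Z,v,w)\in\mathfrak p\times\mathfrak p_1\times F_1\times(\C^n)^*\qquad\text{with}\qquad[X,Z]+\eta Z=vw .
\]
Let $\mathcal Y$ be the open subset where $\det Z\ne0$ and $K_k=F_k$ for all $k$. The equation takes values in $\mathfrak p_1$, so every component of $\mathcal Y$ has dimension at least $\dim\mathfrak p+L'+n$. The fibres of $\mathcal Y\to\cC$ are orbits of the stabilizer of the flag, so they have dimension at most $\dim\mathfrak p$.

The coefficients of the monic polynomials $q_k(u+\eta)/q_{k+1}(u)$ define a morphism $\mathcal Y\to\C^{L'}$. Each fibre maps into a level set of $\det(u-X)$. Such a level set has dimension at most $n$, being finite over the space of polynomials $\det(u-Z)$. Hence every component of $\mathcal Y$ dominates $\C^{L'}$. So $p$ is a limit of points $p'$ with $\Lambda^{p'}=\Lambda^p$, with $x^{p'}$ generic, and with $x^{p'}\to x^p$.

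At such a point $q_1(X)v=0$, and $q_1$ is the polynomial $Q$ of the chain $(\Lambda^{p'},x^{p'})$. Thus (\ref{weak}) holds. The proof of Proposition \ref{block} and Lemma \ref{simple} give $p'\in\cL(\Lambda^p,x^{p'})$. Now apply Lemma \ref{limit}.

\emph{Step 3. The conditions are sufficient.}
View each row as the segment $\{x_j,x_j-\eta,\dots,x_j-(\ell_j-1)\eta\}$. The multiplicity of a root $a$ in $\chi/\chi_k$ is the number of segments containing both $a$ and $a+k\eta$. So (\ref{krylov}) says two things. The chains $(\Lambda^p,x^p)$ and $(\Lambda,x)$ have the same contents. And every interval lies in at least as many segments of the first as of the second.

These are the conditions defining Zelevinsky's order. By his theorem they imply that every composition factor of $U(\Lambda^p,x^p)$ occurs in $U(\Lambda,x)$; see \cite[Theorem 7.1]{Z1} and \cite{Z2}, and \cite{Su2} for the algebra $\DD$. Hence $p\in\cL(\Lambda,x)$.

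\emph{Step 4. The conditions are necessary.}
First let $x$ be generic and $p\in\cL(\Lambda,x)$. The module $U$ is simple and has an $S_n$-invariant vector, so its image in $E_p$ contains $v$. By (\ref{QU}), $Q(X)v=0$, so $q_1$ divides $Q$. Together with $\det(u-X)=\chi(u)$ this forces $(\Lambda^p,x^p)=(\Lambda,x)$.

For arbitrary $x$, write $p$ as a limit of such points by Lemma \ref{limit}. Choose convergent representatives $(X,Z,v,w)$. Along a subsequence, the spaces $K_k$ converge to an $X$-stable subspace containing $v,\dots,Z^{k-1}v$, on which $X$ has the characteristic polynomial $\chi_k$. This subspace contains the space $K_k$ of $p$, which gives (\ref{krylov}).
\epf

\section{The QC correspondence}

\subsection{The main theorem}

\begin{theor}\label{main}
Consider the $gl(N|M)$ chain (\ref{T}) with arbitrary covariant representations, arbitrary inhomogeneities and an arbitrary invertible diagonal twist. Decompose its quantum space as $\bigoplus_\mu W_\mu\otimes\cV_\mu$, over the $\mu$ satisfying (\ref{hook}). Let $\cL\subset\cC$ be the set of limits, as $\varepsilon\to0$ and $\varepsilon\neq0$, of solutions of (\ref{sites}) written for the inhomogeneities $x_j+j\varepsilon$.
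\begin{itemize}
\item[\rm(i)] Formula (\ref{detf}) is a bijection from $\Omega_\mu\cap\cL$ to the set of joint eigenvalues of the T-operators on $\cV_\mu$. All points of $\cL$ satisfy (\ref{sites}).
\item[\rm(ii)] If the chain is non-resonant, then $\cL$ is the smooth variety defined by (\ref{sites}), and $\cV_\mu$ is the regular representation of the algebra of functions on the scheme-theoretic intersection $\Omega_\mu\cap\cL$. Each point of the intersection gives exactly one eigenvector in $\cV_\mu$, up to a factor. The dimension of its generalized eigenspace is the intersection multiplicity.
\item[\rm(iii)] If all $\Lambda_j$ are rows, then $\cL$ is defined by (\ref{krylov}), for all inhomogeneities.
\end{itemize}
\end{theor}

\pf For small $\varepsilon\ne0$ the chain with inhomogeneities $x_j+j\varepsilon$ is non-resonant. So $\cL=\cL(\Lambda,x)$ by Proposition \ref{nonres} and Lemma \ref{limit}. By (\ref{fact}) and Proposition \ref{twist}, the support of the $\cO$-module $\cV_\mu$ is $\Omega_\mu\cap\cL$. By Theorem \ref{det}, the points of this support are exactly the joint eigenvalues of the T-operators. Together with Proposition \ref{block} this proves (i).

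In the non-resonant case, Propositions \ref{twist} and \ref{nonres} give
\[
\cV_\mu\cong\C[\Omega_\mu]\otimes_\cO\C[\cL].
\]
The two varieties are smooth of dimension $n$ in a smooth variety of dimension $2n$, and their intersection is finite. So its local rings are complete intersections. Each has a one-dimensional socle, which is the eigenspace, and its length is the intersection multiplicity. This proves (ii). Part (iii) is Proposition \ref{rows}.
\epf

In particular, the T-operators of a non-resonant chain are diagonalizable on $\cV_\mu$ exactly when the intersection is transversal. The total number of intersection points, counted with multiplicity, is the scalar product of Schur functions $\langle\prod_as_{\mu^a},\prod_js_{\Lambda_j}\rangle$.

If the entries $g_a$ of $\g$ are distinct, then (\ref{hook}) says that $\mu^a$ is a row for even $a$ and a column for odd $a$. The space $\cV_\mu$ is then the weight space with weights $n_a=|\mu^a|$. Among diagrams of a given size, the sum of contents is largest only for the row and smallest only for the column. So the second condition in (\ref{Omega}) reduces to one equation for each $a$:
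\begin{equation}\label{trace}
\tr\Bigl(\Pi_a\bigl(g_a^{-1}Z-1\bigr)X\Bigr)=(-1)^{\mathsf p(a)}\,\eta\,\frac{n_a(n_a-1)}2 .
\end{equation}

\subsection{The algebraic equations of Tsuboi, Zabrodin and Zotov}

Return to vector representations, with $x_i\ne x_j,\,x_j\pm\eta$. Let $X=\operatorname{diag}(x_1,\dots,x_L)$, and let $Z$ be the matrix (\ref{Lax}). The system of \cite[Section 4.3]{TZZ} for the unknowns $H_1,\dots,H_L$ is
\begin{equation}\label{sys}
\det(u-Z)=\prod_a(u-\gamma_a)^{n_a},\qquad\sum_an_a=L .
\end{equation}

\begin{cor}\label{system}
For any distinct non-zero $\gamma_a$, the system (\ref{sys}) has $L!$ solutions, counted with multiplicity. Each solution satisfies (\ref{Omega}) for exactly one $\mu$. It belongs to the spectrum of a chain whose twist has the eigenspaces $\C^{N_a|M_a}$ if and only if (\ref{hook}) holds. Its multiplicity is $\prod_af^{\mu^a}$ times the dimension of its generalized eigenspace in $\cV_\mu$.

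If all $n_a=1$, the solutions are exactly the spectrum in the weight space $(1,\dots,1)$, for every grading. The solutions of every other system (\ref{sys}) are limits of these.
\end{cor}

\pf The chain is non-resonant and $Q(X)=0$. By the Cauchy determinant, (\ref{Lax}) is invertible exactly when all $H_j\ne0$. So (\ref{Lax}) identifies $\cL$ with the torus $(\C^*)^L$; the inverse map is given by the residues of $\tr((u-X)^{-1}Z)$.

Let $\mathfrak m\subset\C[z^{\pm1}]^{S_n}$ be the maximal ideal defined by (\ref{sys}). The scheme of solutions has the coordinate ring
\[
\cG/\mathfrak m\cG=(e\Af/\mathfrak m\,e\Af)\otimes_{S_n}U .
\]
The right $\Af$-module $e\Af/\mathfrak m\,e\Af$ has dimension $L!$. It is induced from the tensor product of the coinvariant algebras of the groups $S_{n_a}$. So it contains $\sigma_\mu$ as a composition factor $\prod_af^{\mu^a}$ times. The functor $-\otimes_{S_n}U$ is exact, and $U$ is the regular representation of $S_n$. The first assertions now follow from Proposition \ref{twist} and Theorem \ref{main}.

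If all $n_a=1$, there is only one $\mu$, and it satisfies (\ref{hook}) for every grading. Finally, $\cG=\C[\cL]$ is finite and projective over $\C[z^{\pm1}]^{S_n}$, which gives the statement about limits.
\epf

The last two statements of the corollary are the conjecture of \cite[Appendix C]{TZZ}.

\section{Concluding remarks}

We end with the questions that our method leaves open.
\begin{itemize}
\item[a)] For a resonant chain whose diagrams are not all rows, $\cL$ is described only as a limit. By Proposition \ref{block}, equations (\ref{sites}) then give the union of the spectra of all chains with the same $x$ and $\chi$. Closed equations separating these chains would be of interest. Chains of columns are already covered: reversing the grading and the sign of $\eta$ turns them into chains of rows.
\item[b)] If $N,M>0$, chains with both covariant and contravariant sites do not come from $\DD$-modules. We do not know their classical counterpart.
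\item[c)] For Perk-Schultz chains one expects the double affine Hecke algebra and its cyclotomic subalgebras \cite{BEF} to replace $\HH$ and $\BB$.
\end{itemize}

\section*{Appendix: Examples}

\underline{The homogeneous chain, $L=2$.}
Take vector representations, $x_1=x_2=0$, and let $Z$ have distinct eigenvalues $g_1,g_2$. Then $X$ is a nilpotent Jordan block, say with $X_{12}=1$. The rank condition in (\ref{C}) reads $Z_{21}^2=\eta^2\det Z$. Hence
\[
T(u)=\str\g+\frac{\eta(g_1+g_2)}u\pm\frac{\eta^2\sqrt{g_1g_2}}{u^2}.
\]
These are the two eigenvalues in the weight space $(1,1)$.

\medskip\noindent
\underline{One site with two cells.}
Take $X=\operatorname{diag}(0,\eta)$. The rank condition reads $Z_{11}Z_{22}=0$, so this level set has two components. For $\Lambda=(1,1)$ and $x_1=0$, nilpotency of $XZ$ selects $Z_{22}=0$. For $\Lambda=(2)$ and $x_1=\eta$, nilpotency of $(X-\eta)Z$ selects $Z_{11}=0$.

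\medskip\noindent
\underline{$L=3$ with a single twist eigenvalue.}
By Corollary \ref{system}, the types $(3)$ and $(1,1,1)$ each give one simple solution of (\ref{sys}). The type $(2,1)$ gives, for generic $x$, two solutions of multiplicity $f^{(2,1)}=2$. This is the pattern found by direct computation in \cite[Appendix C]{TZZ}.

\medskip\noindent
\underline{Non-resonance cannot be dropped from Theorem \ref{main}(ii).}
Take vector sites, and write $U(x_1,\dots,x_L)$ for the module $U$. Let $m$ be its generating vector. In $U(0,\eta)$, the vector $(1+s_1)m$ spans $S^{(2)}(\eta)$, with quotient $S^{(1,1)}(0)$. In $U(\eta,0)$, the vector $(1-s_1)m$ spans $S^{(1,1)}(0)$.

So $U(0,\eta,0)$ has the submodules $\C S_3(1+s_1)m$ and $\C S_3(1-s_2)m$. They are three-dimensional, and by the braid relation they intersect in zero. Thus $U(0,\eta,0)$ is their direct sum, and $U(0,\eta,0,\eta)$ is a direct sum too. Each of its two summands contains all composition factors of the module induced from $S^{(2)}(\eta)\otimes S^{(1,1)}(0)$. Hence the $gl(2)$ chain with inhomogeneities $(0,\eta,0,\eta)$ and $g_1\neq g_2$ has joint eigenvalues with at least two independent eigenvectors of the same weight.

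\end{document}
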